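\documentclass[10pt]{amsart}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{url}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Lang}{\mathrm{Lang}}
\newcommand{\Spec}{\mathcal{S}}

\begin{document}

\title[Systems with specification cannot be classified]{A short proof that symbolic systems with specification have no concrete classification}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Deka, Kwietniak, Peng and Sabok answered Bowen's Problem 32 by showing that conjugacy of symbolic systems with specification is not smooth. We give a short proof of their theorem, directly over the alphabet $\{0,1\}$. It uses one family of non-overlapping words, the countability of the set of block codes, and the zero--one law. The same words also give a self-contained proof of their stronger result that the relation is neither hyperfinite nor treeable.
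\end{abstract}
\maketitle

\section{Introduction}

Descriptive set theory gives a precise meaning to the claim that a class of objects cannot be classified. Call an equivalence relation $E$ on a standard Borel space $S$ \textbf{smooth} if its classes are the nonempty fibres of a Borel function $f\colon S\to\mathbb{R}$. Every standard Borel space embeds in $\mathbb{R}$, so non-smoothness also excludes complete Borel invariants such as sequences of numbers or compact sets. Among Borel relations with countable classes, the smooth ones are hyperfinite and the hyperfinite ones are treeable, and both inclusions are strict \cite{JKL}.

Conjugacy of symbolic systems is a Borel relation with countable classes, and Clemens \cite{Clemens} showed that it is as complicated as such a relation can be. One could hope for a better outcome under a strong mixing assumption, such as the specification property introduced by Bowen \cite{Bowen71}. Problem 32 on Bowen's list \cite{Problem} asks for a classification in this case. Deka, Kwietniak, Peng and Sabok \cite[Theorem 1.1]{DKPS} proved that no concrete classification exists.

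\begin{theorem}\label{main}
Over any finite alphabet with at least two symbols, conjugacy of symbolic systems with specification is not smooth.
\end{theorem}

The proof in \cite{DKPS} starts over a larger alphabet, where specification comes from a parity condition on the forbidden words. The systems and their automorphisms are then transferred to $\{0,1\}$ by a recognizable code. Coding can introduce a periodic factor, so specification has to be proved again, using code words of coprime lengths and the Frobenius coin problem. The shorter of the two arguments given there \cite[Section 6]{DKPS}, which is the simplest earlier proof we know, concludes with the criterion of Osin and of Calderoni and Clay on condensed points.

In this note we forbid words directly in the full binary shift, and we do not require points to be concatenations of code words. The forbidden words come from a family whose members cannot overlap, and this one property gives all that is needed. A member that is never forbidden joins any two allowed words, which is specification. Exchanging two members of equal length is a conjugacy. We then toss a coin for each of infinitely many pairs to decide which of the two words to forbid, and apply the zero--one law. The complete argument is in Sections \ref{sec:class} and \ref{sec:main}.

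In Section \ref{sec:tree} we use the same words to recover the stronger form of the theorem \cite[Corollary 5.9 and Theorem 6.4]{DKPS}.

\begin{theorem}\label{strong}
Over any finite alphabet with at least two symbols, conjugacy of symbolic systems with specification is not treeable, and hence not hyperfinite.
\end{theorem}

Several ingredients are borrowed. Our words are a variable-length instance of the non-overlapping codes of Gilbert and Levenshtein (see \cite{Blackburn,Bilotta}), and exchanging such words is the classical marker method \cite{Hedlund,BLR}. Letting automorphisms act on a list of forbidden words, in particular by exchanging two words, and choosing the list at random, are ideas from \cite{DKPS}. Li \cite{Li} has adapted that construction to one-sided shifts. For Theorem \ref{strong} we follow \cite{DKPS} in combining three involutions of Boyle, Lind and Rudolph \cite[Theorem 2.4]{BLR} with the obstruction to treeability found by Pemantle and Peres \cite{PP}. We prove what we need of both. The results of \cite{DKPS} on pointed systems are a separate matter and are not discussed here.

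\section{Notation and preliminaries}

Fix a finite alphabet $A\supseteq\{0,1\}$ and a compatible metric $d$ on $A^\Z$, and let $\sigma$ be the left shift. A \textbf{symbolic system} is a nonempty closed set $X\subseteq A^\Z$ with $\sigma(X)=X$. We write $x[a,b)$ for the word $x(a)\ldots x(b-1)$, and $\Lang(X)$ for the set of words occurring in points of $X$. For a set $F$ of binary words, put
\[
X_F=\{x\in\{0,1\}^\Z:\text{ no word from $F$ occurs in }x\}.
\]

\begin{definition}
A symbolic system $X$ has \textbf{specification} if for each $\varepsilon>0$ there is $k$ with the following property. Whenever $x_1,\ldots,x_n\in X$ and $[a_1,b_1),\ldots,[a_n,b_n)$ are intervals of integers with $a_{i+1}-b_i\ge k$, some $y\in X$ satisfies $d(\sigma^jy,\sigma^jx_i)\le\varepsilon$ for all $i\le n$ and $j\in[a_i,b_i)$.
\end{definition}

The space of symbolic systems carries the Vietoris topology, which is generated by the sets $\{X:w\in\Lang(X)\}$ and their complements. The systems with specification form a Borel subset, denoted by $\Spec$.

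A \textbf{conjugacy} between symbolic systems is a homeomorphism commuting with $\sigma$. By uniform continuity it is a \textbf{block code}: each symbol of the image is computed by one fixed rule from a window of bounded size \cite{Hedlund}. There are countably many such rules, so conjugacy is a \textbf{countable Borel equivalence relation}, that is, a Borel equivalence relation with countable classes.

Such a relation is \textbf{hyperfinite} if it is an increasing union of Borel equivalence relations with finite classes. It is \textbf{treeable} if its classes are the components of an acyclic Borel graph. Hyperfinite relations are treeable \cite[Section 3]{JKL}.

We use Kolmogorov's \textbf{zero--one law} in the following form. If a Borel real function on a countable product of finite probability spaces is unaffected by changing any one coordinate, then it is constant almost everywhere.

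\section{A class of binary systems with specification}\label{sec:class}

\begin{definition}
The \textbf{markers} are the words
\[
M(i,j)=11\,0^i\,1\,0^j\,10\qquad(i,j\ge1).
\]
The marker $c=M(1,1)=1101010$ is called the \textbf{spacer}.
\end{definition}

\begin{lemma}\label{markers}
Let $x\in\{0,1\}^\Z$.
\begin{enumerate}
\item[(i)] Distinct occurrences of markers in $x$ are disjoint.
\item[(ii)] Let $y$ be obtained from $x$ by overwriting some occurrences of markers, each with a marker of the same length. Then markers occupy exactly the same intervals in $x$ and in $y$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) A marker begins with $11$, and every $1$ in it other than the first is followed within the marker by $0$. Hence two intersecting occurrences begin at the same place. Both end one symbol after their fourth $1$, so they coincide.

(ii) The intervals occupied by markers in $x$ are still occupied by markers in $y$. By (i), any additional marker in $y$ would be disjoint from them. It would thus lie where $y$ agrees with $x$, and so it would already be present in $x$.
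\end{proof}

\begin{proposition}\label{spec}
Let $F$ be a set of nonempty concatenations of markers other than $c$. Then $\Lang(X_F)$ consists of all binary words with no subword in $F$, and $X_F\in\Spec$.
\end{proposition}

\begin{proof}
Let $u_1,\ldots,u_n$ be binary words with no subword in $F$, and consider
\begin{equation}\label{glue}
y=\ldots c\,c\,u_1\,c\,u_2\,c\ldots c\,u_n\,c\,c\ldots
\end{equation}
By Lemma \ref{markers}(i), an occurrence in $y$ of a word from $F$ would miss every copy of $c$, and hence lie inside some $u_i$. Therefore $y\in X_F$. The case $n=1$ gives the description of the language.

Given $\varepsilon>0$, choose $r$ such that points agreeing on $[-r,r]$ are $\varepsilon$-close, and put $k=2r+7$. Take $x_i$ and $[a_i,b_i)$ as in the definition of specification. After enlarging the $b_i$ we may assume that $a_{i+1}-b_i=k$. Let $u_i=x_i[a_i-r,b_i+r)$, and position \eqref{glue} so that $u_1$ begins at $a_1-r$. Since $|c|=7$, the point $y$ agrees with each $x_i$ on $[a_i-r,b_i+r)$, as required.
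\end{proof}

In particular, whether $w\in\Lang(X_F)$ depends only on which of the finitely many subwords of $w$ lie in $F$. So $X_F$ depends continuously on such $F$.

\section{Non-smoothness of the conjugacy relation}\label{sec:main}

\begin{proof}[Proof of Theorem \ref{main}]
Give the space
\[
\Omega=\prod_{n\ge2}\{M(1,n),M(n,1)\}
\]
the fair coin-tossing measure. For $\omega\in\Omega$, let $X_\omega=X_F$ with $F=\{\omega_n:n\ge2\}$. By Proposition \ref{spec}, $\omega\mapsto X_\omega$ is a continuous map into $\Spec$. It is injective: no marker is a subword of another, so the $\omega_n$ are precisely the markers missing from $\Lang(X_\omega)$.

Fix $n\ge 2$. Exchanging all occurrences of the equally long words $M(1,n)$ and $M(n,1)$ is a block code on $\{0,1\}^\Z$. By Lemma \ref{markers} it is an involution, and it neither creates nor destroys occurrences of other markers. It therefore conjugates $X_\omega$ to $X_{\omega'}$, where $\omega'$ differs from $\omega$ exactly at the coordinate $n$.

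Now let $f\colon\Spec\to\mathbb{R}$ be a Borel function that is constant on conjugacy classes. Changing one coordinate of $\omega$ does not affect $f(X_\omega)$. By the zero--one law, $f(X_\omega)$ is constant on a set of full measure, and such a set is uncountable. Thus $f$ has an uncountable fibre. Conjugacy classes are countable, so $f$ is not a complete invariant.
\end{proof}

\section{A strengthening: non-treeability}\label{sec:tree}

Let $G=\Z_2*\Z_2*\Z_2$, with generating involutions $s_1,s_2,s_3$, and let $H=\bigoplus_{m\ge1}\Z_2$. We first find an action of $G\times H$ inside the conjugacy relation, and then show that such an action rules out treeability.

\begin{proposition}\label{action}
There is a free Borel action of $G\times H$ on a Borel subset of $\Spec$ that preserves a probability measure and has each orbit contained in a conjugacy class.
\end{proposition}

\begin{proof}
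The seven markers $M(i,8-i)$, $1\le i\le 7$, have equal length. Name them $\#$, the \textbf{digits} $e_0,e_1,e_2,e_3$, and the \textbf{signs} $+,-$. Let $V_n$ be the set of words made of $\#$, then $n$ digits, then a sign. By Lemma \ref{markers}(i), if one word of $\bigcup_nV_n$ occurs in another, then it starts at the only $\#$ and ends at the only sign, so the words are equal.

Give $V=\prod_{n\ge1}V_n$ the product of the uniform measures, and for $\omega\in V$ let $X_\omega$ be obtained by forbidding the words $\omega_n$. As before, Proposition \ref{spec} shows that $\omega\mapsto X_\omega$ is a continuous injection into $\Spec$. It is therefore a homeomorphism onto a compact set.

For $i\in\{1,2,3\}$ and $m\ge1$, define block codes on $\{0,1\}^\Z$ as follows:
\begin{itemize}
\item $\varphi_i$ exchanges $e_0$ and $e_i$ wherever they directly follow an $e_j$ with $j\notin\{0,i\}$;
\item $\tau_m$ exchanges $+$ and $-$ wherever they end a word from $V_m$.
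\end{itemize}
By Lemma \ref{markers}(ii), these maps preserve the set of positions of digits, that of signs, and that of $\#$. Also, $\varphi_i$ preserves the positions of each $e_j$ with $j\notin\{0,i\}$. Hence all these maps are involutions, and they preserve the intervals occupied by words from $V_n$.

On such an interval, each map applies a permutation of $V_n$ that does not depend on the surrounding symbols. Applying these permutations coordinatewise gives measure-preserving involutions of $V$, denoted by the same letters, with
\[
\varphi_i(X_\omega)=X_{\varphi_i\omega}\quad\text{and}\quad\tau_m(X_\omega)=X_{\tau_m\omega}.
\]
On $V$, the map $\tau_m$ only reverses the sign of $\omega_m$, while $\varphi_i$ reads and changes only digits. So we obtain an action of $G\times H$ on $V$ in which $s_i$ acts as $\varphi_i$ and the $m$-th generator of $H$ acts as $\tau_m$.

It remains to check that this action is free almost everywhere, since we can then restrict it to its free part and transfer it to $\Spec$. An element $(g,h)$ with $h$ nontrivial reverses a sign, so it has no fixed points. Consider then a reduced word $g=s_{i_k}\cdots s_{i_1}$ with $k\ge1$, and choose $i_0\in\{1,2,3\}\setminus\{i_1\}$. Take a word from $V_n$ beginning with $\#e_{i_0}e_0^k$, and number its digits from $0$. By induction on $j\le k$, after applying $\varphi_{i_1},\ldots,\varphi_{i_j}$ the digit $j$ is $e_{i_j}$ and the digits $j+1,\ldots,k$ are still $e_0$. Indeed, of these copies of $e_0$ the next map changes the first, because $i_j\notin\{0,i_{j+1}\}$, and leaves the others, because they follow $e_0$. Thus $g$ changes the digit $k$.

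For $n>k$, the events that $\omega_n$ begins with $\#e_{i_0}e_0^k$ are independent and have probability $4^{-k-1}$. Almost surely one of them occurs, and then $g\omega\ne\omega$. As $G$ is countable, this finishes the proof.
\end{proof}

The next lemma is a form of the theorem of Pemantle and Peres \cite{PP}, and the first-exit argument in its proof is theirs. We apply that argument to the ambient relation, and replace their use of invariant means with a count of three disjoint sets.

\begin{lemma}\label{notree}
Let $E$ be a countable Borel equivalence relation on a standard Borel space $S$. Suppose that $G\times H$ has a free Borel action on a Borel set $Z\subseteq S$ that preserves a probability measure $\mu$ and has each orbit contained in an $E$-class. Then $E$ is not treeable.
\end{lemma}

\begin{proof}
Suppose that the $E$-classes are the components of an acyclic Borel graph, and write $P(x,y)$ for the path from $x$ to $y$. By the Lusin--Novikov theorem \cite[Theorem 18.10]{Kechris}, there are Borel maps $f_n\colon S\to S$ such that $\{f_n(v):n\in\mathbb{N}\}$ is the class of $v$ for every $v$. All quantifiers over a class can thus be taken over $\mathbb{N}$, so the sets and maps below are Borel.

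For $x\in Z$ and $v\mathrel{E}x$, take the least $n$ such that $f_n(v)$ is in the orbit of $x$, and define $\alpha_x(v)\in G$ and $\beta_x(v)\in H$ by
\[
f_n(v)=(\alpha_x(v),\beta_x(v))\cdot x.
\]
This $n$ depends only on $v$ and the orbit of $x$. Hence, for $g\in G$ and $h\in H$,
\begin{equation}\label{labels}
\alpha_{gx}(v)=\alpha_x(v)g^{-1},\qquad\beta_{gx}(v)=\beta_x(v),\qquad\beta_{hx}(v)=\beta_x(v)h^{-1}.
\end{equation}

Since paths are finite, there is a finite $K\subseteq H$ such that the set
\[
B=\{x\in Z:\beta_x(v)\in K\text{ for all }v\in P(x,s_ix)\text{ and }i=1,2,3\}
\]
has measure greater than $5/6$. Since $H$ is infinite, we can fix $h\in H$ with $K\cap Kh=\emptyset$. Let $p(x)$ be the first vertex $v$ of $P(x,hx)$ with $\beta_x(v)\notin K$, or $x$ if there is none. Put $\ell(x)=\alpha_x(p(x))\in G$.

Let $x\in B\cap h^{-1}B$ and $s\in\{s_1,s_2,s_3\}$. We claim that
\begin{equation}\label{step}
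\ell(sx)=\ell(x)s.
\end{equation}
The function $\beta_x$ takes values in $K$ on $P(x,sx)$ and, by \eqref{labels}, in $Kh$ on $P(hx,shx)$. So these two paths are disjoint, and there is a unique shortest path $Q$ from the first to the second. Both $P(x,hx)$ and $P(sx,shx)$ run inside $P(x,sx)$ until they reach $Q$, and then traverse $Q$. At the last vertex of $Q$ the value of $\beta_x$ is outside $K$. Since $shx=hsx$ and $\beta_{sx}=\beta_x$, it follows that $p(sx)=p(x)$. Now \eqref{labels} gives \eqref{step}.

Let $C_i$ be the set of $x\in Z$ such that the reduced word for $\ell(x)$ ends with $s_i$. For every $g\in G$, one of $g$ and $gs_i$ ends with $s_i$. So \eqref{step} yields $B\cap h^{-1}B\subseteq C_i\cup s_iC_i$, and
\[
2\mu(C_i)\ge\mu(B\cap h^{-1}B)>2/3.
\]
The three disjoint sets $C_1,C_2,C_3$ thus each have measure greater than $1/3$, which is impossible.
\end{proof}

\begin{proof}[Proof of Theorem \ref{strong}]
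Apply Lemma \ref{notree} to conjugacy on $\Spec$ and the action from Proposition \ref{action}.
\end{proof}

\section{Remarks and questions}

Some authors require the tracing point in the definition of specification to be periodic. The systems above satisfy this too, since the argument for \eqref{glue} applies equally to the periodic point obtained by repeating $u_1cu_2c\ldots u_nc$. Both theorems therefore hold for that version of the property.

Our arguments give lower bounds only. They do not address the following question from \cite[Section 10]{DKPS}.

\begin{question}
Is every countable Borel equivalence relation Borel reducible to conjugacy of symbolic systems with specification?
\end{question}

\end{document}
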